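\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{amsthm}

\newcommand{\real}{\mathbb{R}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\D}{\displaystyle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{Integrality Gaps and Strong Equilibria in Cost Sharing Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We study strong equilibria in cost sharing games with \emph{arbitrary
  sharing}, where players buy resources through voluntary payments. Hoefer
  proved that a set cover or facility location game has a strong equilibrium
  exactly if its linear program has integrality gap 1. We extend this theorem
  to all games with free disposal and to all values of the gap.

  Our main result attaches to every social optimum a linear relaxation whose
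  integrality gap $\rho$ controls stability. The optimum can be paid for so
  that no coalition gains more than a factor of $\rho+\sqrt{\rho(\rho-1)}$,
  while a factor below $\rho$ is impossible. The upper bound is optimal for
  every $\rho$, and we also find the optimal bound for set cover games. This
  yields approximate strong equilibria with factor $(1+o(1))\ln n$ for set
  cover games with $n$ players, 2 for metric facility location games, and 3
  for undirected connection games. For arbitrary games the best possible
  factor is $(1+o(1))\,n/\ln n$. Finally, we settle Hoefer's question on
  connection-restricted facility location games.
\end{abstract}

\section{Introduction}

What does an integrality gap mean for agents who must agree on how to pay for
a common infrastructure? For coalitional games the answer is classical. The
theorem of Bondareva and Shapley~\cite{Bondareva,Shapley} expresses
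non-emptiness of the core by a linear program. For covering and facility
location problems this program can be replaced by the standard
relaxation~\cite{Deng,GoeSku}, and its integrality gap is the best factor
achievable by an approximate core solution~\cite{JainMahdian}. The core,
however, assumes that a coalition which leaves must build its own solution
from scratch.

In strategic games with \emph{arbitrary sharing}, introduced by Anshelevich et
al.~\cite{ADTW}, each player decides how much to pay for each resource, and a
bought resource is open to everybody. A deviating coalition can therefore keep
using whatever the others pay for. A state that resists all such deviations is
a \emph{strong equilibrium (SE)}~\cite{Aumann}. Epstein et al.~\cite{Epstein}
studied SE in connection games. The starting point of our work is the theorem
of Hoefer~\cite{Hoefer} that a set cover or uncapacitated facility location
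(UFL) game has a SE if and only if the standard relaxation has integrality
gap~1. This theorem is restricted in two ways. It makes no statement when the
gap exceeds 1, however slightly. It also does not carry over to other games,
and a characterization for connection games is posed as an open problem
in~\cite{Hoefer}.

When no SE exists, one asks for an $\alpha$-SE, in which no coalition can
reduce the cost of each member by more than a factor of $\alpha$. The best
bounds we are aware of come from an analysis of specific primal-dual
algorithms~\cite{CarHoe,Hoefer}. They are 2 for vertex cover, the maximum
element frequency for set cover, and 3 for metric UFL. For general connection
games we know of bounds only against unilateral deviations. There is a
3-approximate Nash equilibrium that buys an optimal network, and a
$(4.65+\epsilon)$-approximate one can be computed in polynomial
time~\cite{ADTW}. The latter factor drops to $3.1+\epsilon$ if all feasible
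networks are connected~\cite{HoeferTree}. Other related work treats exact Nash
equilibria for general set systems~\cite{HarksPeis}, or models in which a
protocol prescribes the cost shares~\cite{Albers,HHHS}.

We remove both restrictions. In Section~\ref{sec:main} we associate with every
feasible set $F$ of resources, in any game with free disposal, a relaxation
$\LP(F)$ of the underlying optimization problem. Let $\rho$ be the cost of $F$
divided by the value of $\LP(F)$. For a social optimum this is the integrality
gap. Our main result is that the smallest $\alpha$ for which some $\alpha$-SE
buys $F$ satisfies
\[
  \rho \;\le\; \alpha \;\le\; \varphi(\rho) := \rho+\sqrt{\rho(\rho-1)}\enspace.
\]
In other words, if the relaxation misses an $\epsilon$-fraction of the cost,
then payments can be arranged so that no coalition saves more than a
$\sqrt{\epsilon}$-fraction. The case $\rho=1$ characterizes the existence of
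SE in all these games. One might hope for $\alpha=\rho$, as for the core, but
this is false: the function $\varphi$ is optimal for every $\rho$. For
covering programs we prove a refined bound $\psi(\rho)$, which is optimal for
set cover games, again for every $\rho$.

Section~\ref{sec:classes} applies these results. For set cover games with $n$
players we obtain the optimal factor $(1+o(1))\ln n$. For metric UFL games we
improve the factor from 3 to 2. For undirected connection games we show that
the factor 3 of~\cite{ADTW} holds against all coalitions and can be attained
in polynomial time. We also prove that no efficiently solvable relaxation can
characterize SE in connection games unless NP${}={}$coNP. For
connection-restricted facility location games we show that a non-empty core
implies a SE, as conjectured in~\cite{Hoefer}, and that the converse fails.

In Section~\ref{sec:beyond} we argue directly from the optimality of the
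bought set. This gives a factor of 2 for undirected single source connection
games. It also shows that every game has an $\alpha$-SE with
$\alpha=(1+o(1))\,n/\ln n$, which is best possible even for games with a
non-empty core. Section~\ref{sec:conclude} lists what remains open.

The idea behind the main result is to use a dual solution selectively. Dual
variables are personalized prices in the sense of Lindahl (see~\cite{Foley}),
and with gap 1 they can serve directly as payments~\cite{CarHoe,Hoefer}. With
a larger gap, some players are charged much more for the bought set than for
their cheapest alternative, and scaling all prices does not change this. We
exempt these players from paying. They carry only a limited part of the dual
value, so the others can absorb their share.

\subsection{Preliminaries}

We use the model of~\cite{Hoefer}. There is a finite set $R$ of resources with
costs $c(r)\ge 0$ and a set $K$ of $n$ players. Each player has a constraint
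that specifies which subsets of $R$ \emph{satisfy} her. A set satisfies a
coalition if it satisfies all members, and it is \emph{feasible} if it
satisfies $K$. Except in Theorem~\ref{thm:crfl} we assume \emph{free
disposal}: a superset of a set that satisfies a player also satisfies her. Let
$\opt(C)$ be the least cost of a set satisfying $C$. We assume
$0<\opt(K)<\infty$ and write $R^*$ for a \emph{social optimum}, i.e., a
feasible set of cost $\opt(K)$. For a vector $\gamma\in\real^K$ let
$\gamma(C)=\sum_{k\in C}\gamma_k$. The \emph{core} consists of all
$\gamma\ge 0$ with $\gamma(K)=\opt(K)$ and $\gamma(C)\le\opt(C)$ for all
$C\subseteq K$.

In the strategic game, player $k$ chooses payments $s_k:R\to\real_{\ge0}$. We
write $s_C(X)=\sum_{k\in C}\sum_{r\in X}s_k(r)$ and $|s_C|=s_C(R)$. Resource
$r$ is \emph{bought} in state $s$ if $s_K(r)\ge c(r)$. Resources of cost 0 are
always bought, so we count them as part of every solution. The cost of player
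$k$ is $|s_k|$ if the bought set satisfies her, and $\infty$ otherwise. For
$\alpha\ge1$, a state is an \emph{$\alpha$-SE} if no non-empty coalition has a
joint deviation after which $\alpha$ times the cost of each member is strictly
less than her old cost. A SE is a 1-SE. An \emph{$(\alpha,\beta)$-SE} is an
$\alpha$-SE whose bought set costs at most $\beta\cdot\opt(K)$.

A \emph{sharing} of a set $F$ is a state with $s_K(r)=c(r)$ for $r\in F$ and
no other payments. An \emph{option} is a pair $(C,X)$ of a non-empty coalition
$C$ and a set $X\subseteq R$ that satisfies $C$. Sums indexed by $(C,X)$ range
over options.

\section{Strong Equilibria and the Integrality Gap}
\label{sec:main}

We first express stability by linear inequalities. The proportional
redistribution in the proof is taken from~\cite[Proposition 1]{Hoefer}.

\begin{lemma}
  \label{lem:linear}
  A sharing $s$ of a feasible set $F$ is an $\alpha$-SE if
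  \begin{equation}
    \label{eq:stable}
    |s_C| \;\le\; \alpha\bigl(s_C(X\cap F)+c(X\setminus F)\bigr)
    \qquad\mbox{for every option } (C,X).
  \end{equation}
  Conversely, if some $\alpha$-SE buys $F$, then $F$ is feasible and has a
  sharing that satisfies~\eqref{eq:stable}.
\end{lemma}

\begin{proof}
  In a sharing $s$ of $F$, coalition $C$ must pay a total of at least
  $Z=s_C(X\cap F)+c(X\setminus F)$ to have $X$ bought. Under~\eqref{eq:stable}
  its members cannot all gain more than a factor of $\alpha$.

  Now let $\hat s$ be an $\alpha$-SE that buys $F$. The set $F$ is feasible,
  since an unsatisfied player would gain by buying $R$. Delete all payments
  outside $F$ and scale down those on overpaid resources. This gives a sharing
  $s\le\hat s$ of $F$. In state $\hat s$, coalition $C$ can have $X$ bought
  for a total of $Z$. If $|\hat s_C|>\alpha Z$, the members with
  $|\hat s_k|>0$ split these payments in proportion to $|\hat s_k|$, and each
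  of them gains more than a factor of $\alpha$. Hence
  $|s_C|\le|\hat s_C|\le\alpha Z$.
\end{proof}

\subsection{The Main Theorem}

For $F\subseteq R$ we define the program $\LP(F)$ as follows.
\[
  \begin{array}{lll}
    \mbox{Min } & \D\sum_{r\in F}c(r)x_r+\sum_{(C,X)}c(X\setminus F)\lambda_{C,X} & \\[3ex]
    \mbox{subject to } & \D\sum_{(C,X):\,k\in C}\lambda_{C,X}\ge 1 & \forall\;k\in K\\[3ex]
    & \D\sum_{(C,X):\,k\in C,\,r\in X}\lambda_{C,X}\le x_r & \forall\;k\in K,\ r\in F\\[3ex]
    & \lambda,x\ge 0. &
  \end{array}
\]
A resource in $F$ is charged according to its heaviest user, and any other
resource is charged once per option. In an integral solution the union of the
chosen sets $X$ is feasible and costs at most the objective value. The single
option $(K,R^*)$ gives value $\opt(K)$. Thus, for every $F$ the integral
optimum is $\opt(K)$, and $\LP(F)$ is a relaxation of the underlying problem.
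For $F=\emptyset$ it is the program of Bondareva and Shapley. We denote its
value by $L(F)$. The dual is
\[
  \begin{array}{lll}
    \mbox{Max } & \gamma(K) & \\
    \mbox{subject to } & \gamma(C)\le p_C(X\cap F)+c(X\setminus F) & \mbox{for every option } (C,X)\\
    & p_K(r)\le c(r) & \forall\;r\in F\\
    & \gamma,p\ge 0, &
  \end{array}
\]
where the prices $p_k(r)$ are summed in the same way as payments.

In applications it suffices to consider a simpler program. Let
$P_k\subseteq[0,1]^R$ be the convex hull of the characteristic vectors of the
sets satisfying player $k$. The \emph{Player-LP} minimizes $\sum_r c(r)x_r$
over $\bigcap_k P_k$, and we denote its value by $L_0$. It is at least as
strong as any relaxation in which each constraint is valid for a single
player. For set cover and UFL it is the standard relaxation, and for
connection games with source-sink pairs it is the Flow-LP of~\cite{Hoefer}.

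\begin{lemma}
  \label{lem:player}
  For every $F$ we have $0<L_0\le L(F)\le\opt(K)$.
\end{lemma}

\begin{proof}
  Clearly $L_0\ge\max_k\opt(\{k\})\ge\opt(K)/n>0$, and the last inequality was
  shown above. Given a solution of $\LP(F)$, put
  $x_r=\sum_{(C,X):\,r\in X}\lambda_{C,X}$ for $r\notin F$. Then
  $\sum_{r\in R}c(r)x_r$ is the objective value, and $x$ dominates a point of
  each $P_k$. By free disposal, the vector with entries $\min\{x_r,1\}$ lies
  in every $P_k$.
\end{proof}

The next lemma turns suitable dual solutions into equilibria.

\begin{lemma}
  \label{lem:complete}
  Let $F$ be feasible and let $(\gamma,p)$ be a feasible dual solution of
  $\LP(F)$. If $p_k(F)\le\alpha\gamma_k$ for all $k$ and
  $c(F)\le\alpha\gamma(K)$, then some sharing of $F$ is an $\alpha$-SE.
\end{lemma}

\begin{proof}
  Let $b_k=\alpha\gamma_k-p_k(F)\ge0$. The unpaid amounts $c(r)-p_K(r)\ge 0$
  sum to $c(F)-p_K(F)\le b(K)$. For $r\in F$ set
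  \[
    s_k(r)=p_k(r)+\frac{b_k}{b(K)}\bigl(c(r)-p_K(r)\bigr)\enspace,
  \]
  or $s=p$ if $b(K)=0$. This is a sharing of $F$ with $s\ge p$ and
  $|s_k|\le\alpha\gamma_k$. For every option,
  $|s_C|\le\alpha\gamma(C)\le\alpha(s_C(X\cap F)+c(X\setminus F))$, so
  Lemma~\ref{lem:linear} applies.
\end{proof}

\begin{theorem}
  \label{thm:main}
  Let $F$ be a feasible set in a game with free disposal, and let
  $\rho=c(F)/L(F)$.
  \begin{enumerate}
  \item[(a)] No $\alpha$-SE with $\alpha<\rho$ buys $F$.
  \item[(b)] Some $\varphi(\rho)$-SE buys $F$, where
    $\varphi(\rho)=\rho+\sqrt{\rho(\rho-1)}$.
  \end{enumerate}
  In particular, the game has a SE if and only if $\LP(R^*)$ has integrality
  gap 1 for some social optimum $R^*$. If the Player-LP has integrality gap at
  most $\rho'$, then the game has a $(\varphi(\rho'),1)$-SE.
\end{theorem}

\begin{proof}
  If an $\alpha$-SE buys $F$, take the sharing $s$ from
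  Lemma~\ref{lem:linear}. Then $\gamma_k=|s_k|/\alpha$ and $p=s$ form a dual
  solution of value $c(F)/\alpha$. This proves (a).

  For (b) let $\alpha=\varphi(\rho)$ and $L=L(F)$, and let $(\gamma,p)$ be an
  optimal dual solution. The option $(\{k\},F)$ shows $p_k(F)\ge\gamma_k$ for
  every $k$, and
  \begin{equation}
    \label{eq:excess}
    \sum_{k\in K}\bigl(p_k(F)-\gamma_k\bigr)\;\le\;c(F)-L\;=\;(\rho-1)L\enspace.
  \end{equation}
  If $\rho=1$, all terms vanish and Lemma~\ref{lem:complete} applies. Otherwise
  let $B=\{k: p_k(F)>\alpha\gamma_k\}$. By~\eqref{eq:excess} we have
  $(\alpha-1)\gamma(B)\le(\rho-1)L$. Set $\gamma_k$ and $p_k$ to zero for all
  $k\in B$. The solution remains dual feasible, because the new constraint for
  $(C,X)$ is the old one for $(C\setminus B,X)$, or is trivial if
  $C\subseteq B$. Moreover,
  \[
    \alpha\,\gamma(K\setminus B)\;\ge\;\frac{\alpha(\alpha-\rho)}{\alpha-1}\,L
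    \;=\;\rho L\;=\;c(F)\enspace,
  \]
  since $\alpha^2-2\rho\alpha+\rho=0$. Lemma~\ref{lem:complete} gives (b). The
  last two claims follow from (a), (b) and Lemma~\ref{lem:player}, as
  $\varphi$ is increasing and $\varphi(1)=1$.
\end{proof}

The criterion for exact SE is a direct consequence of duality, in the spirit
of Bondareva and Shapley. Together with Lemma~\ref{lem:player} it contains the
existence theorems of~\cite{Hoefer} for set cover, UFL, connection and network
cutting games with gap 1. The equation for $\alpha$ can also be written as
$(1-1/\varphi(\rho))^2=1-1/\rho$, which is the square root law from the
introduction.

\subsection{Covering Programs}

A set $U\subseteq R$ is a \emph{cut} of player $k$ if it meets every set that
satisfies $k$. A \emph{packing} $y$ assigns weights $y_U\ge0$ to cuts of
players such that $\sum_{U\ni r}y_U\le c(r)$ for all $r$. Its value is
$|y|=\sum_U y_U$. Packings are the dual solutions of covering programs, and
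many approximation algorithms construct one. Since a cut meets $F$ an integral
number of times, they allow a sharper bound. For $\rho\ge1$ define
\[
  \psi(\rho)=\min\left\{m+1,\ \frac{m\rho}{m+1-\rho}\right\},
  \qquad\mbox{where } m=\lfloor2\rho\rfloor-1 .
\]
Thus $\psi(\rho)=\rho/(2-\rho)$ on $[1,4/3]$ and $\psi(\rho)=2$ on
$[4/3,3/2]$. Moreover, $\psi(2)=3$, and $\psi(\rho)\le2\rho$ always.

\begin{theorem}
  \label{thm:cover}
  Let $F$ be feasible and let $y$ be a packing.
  \begin{enumerate}
  \item[(a)] If $c(F)\le\alpha|y|$ and $|U\cap F|\le\alpha$ whenever $y_U>0$,
    then some $\alpha$-SE buys $F$.
  \item[(b)] If $c(F)\le\rho|y|$, then some $\psi(\rho)$-SE buys $F$.
  \end{enumerate}
  Given $F$ and the cuts of positive weight with their players, the payments
  can be computed in polynomial time.
\end{theorem}

\begin{proof}
  Assign each cut to one player of whom it is a cut. Let $\gamma_k$ be the
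  weight of the cuts assigned to $k$, and let $p_k(r)$ be the weight of those
  among them that contain $r$. For an option $(C,X)$, the set $X$ meets all
  cuts assigned to $C$, so
  $\gamma(C)\le p_C(X)\le p_C(X\cap F)+c(X\setminus F)$. Hence $\gamma$ and
  the restriction of $p$ to $F$ are dual feasible for $\LP(F)$. In case (a) we
  have $p_k(F)\le\alpha\gamma_k$, and Lemma~\ref{lem:complete} gives explicit
  payments.

  For (b) note that every cut meets $F$ and that
  $\sum_U y_U(|U\cap F|-1)\le c(F)-|y|\le(\rho-1)|y|$. For an integer
  $j\ge1$, the cuts with $|U\cap F|>j$ thus have total weight at most
  $(\rho-1)|y|/j$. After deleting them, (a) applies provided that
  \[
    \alpha\ge j\qquad\mbox{and}\qquad\alpha(j+1-\rho)\ge j\rho\enspace.
  \]
  Since $m+1\le2\rho<m+2$, both conditions hold for $j=m$ and
  $\alpha=m\rho/(m+1-\rho)$. They also hold for $j=\alpha=m+1$.
\end{proof}

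If an algorithm finds $F$ and $y$ with $c(F)\le\rho|y|$, we obtain a
$(\psi(\rho),\rho)$-SE, because $|y|\le\opt(K)$. Applying the theorem to $R^*$
and the same packing shows that a $(\psi(\rho),1)$-SE exists.

\subsection{Optimality of the Bounds}

Neither $\varphi$ nor $\psi$ can be lowered at any point, even if we are free
to buy a suboptimal set.

\begin{theorem}
  \label{thm:tight}
  Let $\rho>1$.
  \begin{enumerate}
  \item[(a)] For every $\alpha<\varphi(\rho)$ there is a game without
    $\alpha$-SE whose Player-LP has integrality gap $\rho$.
  \item[(b)] For every $\alpha<\psi(\rho)$ there is a set cover game without
    $\alpha$-SE that has integrality gap $\rho$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Fix integers $1\le\ell<q$ and a number $a\in(0,1)$, and put
  $\theta=\ell/q$. For large $N$ consider resources $r_1,\dots,r_N$ of cost 1
  and a resource $w$ of cost $aN$. There are two groups of players. Group $A$
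  has a player for each $i$, who needs $r_i$ or $w$. Group $B$ has a player
  for each $q$-element subset $Q$ of $\{r_1,\dots,r_N\}$, who needs $\ell$
  resources from $Q$. For $\ell=1$ this is a set cover game.

  A feasible set omits fewer than $q$ of the $r_i$, and it contains $w$ if it
  omits any. So $\opt(K)=N$ for $N\ge q/a$. The Player-LP has the constraints
  $x_{r_i}+x_w\ge1$ and $\sum_{r\in Q}x_r\ge\ell$. They force the average
  $\bar x$ of the $x_{r_i}$ to be at least $\theta$, and they force
  $x_w\ge1-\bar x$. Hence $x_{r_i}=\theta$ and $x_w=1-\theta$ is optimal, and
  the gap equals $\rho$ if
  \begin{equation}
    \label{eq:gap}
    (1-\theta)(1-a)=1-1/\rho\enspace.
  \end{equation}

  We claim that for $\alpha<\min\{1/\theta,1/a\}$ and large $N$ there is no
  $\alpha$-SE. Otherwise some feasible set $F$ has a sharing $s$
  satisfying~\eqref{eq:stable}. The option $(A,\{w\})$ gives
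  $|s_A|\le\alpha aN$. To bound $|s_B|$, let $X$ contain each $r_i$
  independently with probability $\theta$, and let $C$ consist of the players
  $Q\in B$ with $|Q\cap X|=\ell$. Each $Q$ belongs to $C$ with probability
  $\pi=\binom{q}{\ell}\theta^\ell(1-\theta)^{q-\ell}$, which does not depend
  on $N$. Conditioned on $Q\in C$, every $r_i$ lies in $X$ with probability
  $\theta$, whether or not $r_i\in Q$. Also $c(X\setminus F)\le q$. Taking
  expectations in~\eqref{eq:stable} gives
  $\pi|s_B|\le\alpha(\theta\pi|s_B|+q)$. Therefore
  \[
    N\;\le\;c(F)\;=\;|s_A|+|s_B|\;\le\;\alpha aN+\frac{\alpha q}{\pi(1-\alpha\theta)}\enspace,
  \]
  which is false for large $N$.

  For (a), equation~\eqref{eq:gap} holds with $\theta=a=1/\varphi(\rho)$.
  Choose a rational $\theta$ near this value and define $a$
  by~\eqref{eq:gap}. If $\theta$ is near enough, both numbers lie in
  $(0,1/\alpha)$. For (b) take $\ell=1$ and $q=m+1$ with
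  $m=\lfloor2\rho\rfloor-1$. Then~\eqref{eq:gap} gives
  $1/a=m\rho/(m+1-\rho)>1$, and so $\min\{1/\theta,1/a\}=\psi(\rho)$.
\end{proof}

By Lemma~\ref{lem:player}, the games in (a) satisfy
$c(R^*)/L(R^*)\le\rho$. So they also show that Theorem~\ref{thm:main}(b) is
optimal.

\section{Approximate Strong Equilibria using Linear Programming}
\label{sec:classes}

\subsection{Set Cover Games}

In a set cover game the players are elements, the resources are sets of
elements, and each player needs a set that contains her. Here we can say
exactly which covers are bought by an $\alpha$-SE.

\begin{theorem}
  \label{thm:setcover}
  Let $F$ be a cover, and let $L_\alpha$ be the least cost of a fractional
  cover of those elements that lie in at most $\alpha$ sets of $F$. Some
  $\alpha$-SE buys $F$ if and only if $c(F)\le\alpha L_\alpha$.
\end{theorem}

\begin{proof}
  The sets containing an element $e$ form a cut of $e$, so sufficiency follows
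  from duality and Theorem~\ref{thm:cover}(a). Conversely, let $s$ be a
  sharing of $F$ with~\eqref{eq:stable}. For each $S\in F$ containing $e$ we
  have $|s_e|\le\alpha s_e(S)$. Summing over these sets shows that $|s_e|=0$
  if there are more than $\alpha$ of them. For any set $S$, its elements can
  jointly switch to $S$, so $\sum_{e\in S}|s_e|\le\alpha c(S)$. Thus the
  numbers $|s_e|/\alpha$ form a dual solution of value $c(F)/\alpha$ for the
  program defining $L_\alpha$.
\end{proof}

For example, the vertex cover game on a triangle with unit costs has gap $4/3$
but no $\alpha$-SE with $\alpha<2$. Let $H_d=1+1/2+\dots+1/d$.

\begin{corollary}
  \label{cor:setcover}
  A set cover game with integrality gap $\rho$ has a $(\psi(\rho),1)$-SE and
  no $\alpha$-SE with $\alpha<\rho$. If all sets have at most $d$ elements, a
  $(2H_d,1)$-SE exists, and a $(2H_d,H_d)$-SE can be computed in polynomial
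  time. Every set cover game has an $\alpha$-SE with $\alpha=(1+o(1))\ln n$,
  and this is asymptotically optimal.
\end{corollary}

\begin{proof}
  The first claim follows from Theorems~\ref{thm:cover}
  and~\ref{thm:setcover}. The greedy algorithm yields a cover $F$ and a
  packing $y$ with $c(F)\le H_d|y|$~\cite{Chvatal}, which gives the second.

  For the third, let $x$ and $y$ be optimal primal and dual solutions. Put
  $\tau=\ln n+\ln\ln n$ and $\epsilon=(\ln n)^{-1/3}$. Include each set $S$ in
  $F$ independently with probability $\min\{1,\tau x_S\}$. Then $F$ fails to
  be a cover with probability at most $ne^{-\tau}=o(\epsilon)$. By Markov's
  inequality, $c(F)\le(1+\epsilon)\tau|y|$ with probability at least
  $\epsilon/2$. If $y_e>0$, then $\sum_{S\ni e}x_S=1$. By the Chernoff bound,
  such an element lies in more than $(1+\epsilon)\tau$ sets of $F$ with
  probability at most $e^{-\epsilon^2\tau/3}$. The elements for which this
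  happens carry weight more than $\epsilon|y|$ with probability at most
  $e^{-\epsilon^2\tau/3}/\epsilon=o(\epsilon)$. So for large $n$ some outcome
  meets all three requirements, and Theorem~\ref{thm:setcover} applies with
  $\alpha=(1+\epsilon)\tau/(1-\epsilon)$. Optimality follows from the first
  claim and the well-known random instances with gap $(1-o(1))\ln n$, see,
  e.g.,~\cite{Alon}.
\end{proof}

\subsection{Facility Location Games}

In a UFL game the players are terminals $t$. The resources are facilities $f$
and connections $(t,f)$, and terminal $t$ needs both $f$ and $(t,f)$ for some
$f$. The dual of the standard relaxation maximizes $\gamma(K)$ subject to
$\gamma\ge0$ and
\begin{equation}
  \label{eq:ufl}
  \sum_{t\in K}\max\{0,\gamma_t-c(t,f)\}\le c(f)\qquad\mbox{for every facility } f.
\end{equation}
For metric connection costs, Hajiaghayi et al.~\cite{HMM} give a deterministic
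polynomial time algorithm whose solution costs at most $\rho_*$ times the LP
value. Here $\rho_*\approx1.463$ solves $\rho_*=1+2e^{-\rho_*}$.

\begin{theorem}
  \label{thm:ufl}
  A UFL game with integrality gap $\rho$ has a $(\psi(\rho),1)$-SE and no
  $\alpha$-SE with $\alpha<\rho$. Every metric UFL game has a $(2,1)$-SE, and
  a $(2,\rho_*)$-SE can be computed in polynomial time.
\end{theorem}

\begin{proof}
  Let $\gamma$ be an optimal dual solution. For $z\ge0$ the set
  \[
    U_{t,z}=\{f : c(t,f)\le z\}\cup\{(t,f) : c(t,f)>z\}
  \]
  is a cut of $t$, as it contains $f$ or $(t,f)$ for every $f$. Give each such
  cut a weight equal to the length of the interval of values
  $z\in[0,\gamma_t)$ that produce it. There are polynomially many distinct
  cuts. The load on $(t,f)$ is at most $c(t,f)$, and the load on $f$ is the
  left side of~\eqref{eq:ufl}. So we have a packing of value $\gamma(K)$, and
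  the upper bounds follow from Theorem~\ref{thm:cover} and $\psi(3/2)=2$.

  For the lower bound let $s$ be a sharing of $F$ with~\eqref{eq:stable}, and
  put $\gamma_t=|s_t|/\alpha$. The terminals with $\gamma_t>c(t,f)$ can
  jointly switch to $f$, which gives~\eqref{eq:ufl}. Hence $c(F)/\alpha$ is at
  most the LP value.
\end{proof}

The factor 2 only requires a gap of at most $3/2$, so the earlier bound of
1.488 by Li~\cite{Li} would also suffice for it.

In a \emph{connection-restricted} facility location (CRFL) game, each facility
$f$ has a family $\mathcal{A}_f$ of allowed sets of terminals. An open
facility serves the terminals with a bought connection to it only if they form
an allowed set. Such games do not have free disposal. Hoefer~\cite{Hoefer}
proved that a non-empty core implies a SE if all families are downward closed,
and he conjectured that core and SE are equivalent for all CRFL games. In the
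Appendix we prove his implication without any assumption and refute the
reverse one.

\begin{theorem}
  \label{thm:crfl}
  In every CRFL game and for every core solution $\gamma$ there is a SE $s$
  with $|s_t|=\gamma_t$ for all $t$. On the other hand, some CRFL games with
  downward closed families have a SE and an empty core.
\end{theorem}

\subsection{Connection Games}

In a connection game the resources are the edges of a graph, which we take to
be undirected. Each player wants to connect a set of terminals. In a
\emph{single source} game each player wants to connect one sink to a common
source $o$.

\begin{theorem}
  \label{thm:connection}
  Every undirected connection game has a $(3,1)$-SE, and a $(3,2)$-SE can be
  computed in polynomial time. If instead each player needs a given number of
  edge-disjoint paths between her two terminals, then a $(2+\sqrt2,1)$-SE
  exists.
\end{theorem}

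\begin{proof}
  The primal-dual algorithm of~\cite{AKR,GW} computes a feasible forest $F$
  and a packing $y$ with $c(F)\le2|y|$. Its cuts are the edge boundaries of
  polynomially many vertex sets, each of which separates the terminals of some
  player. Apply Theorem~\ref{thm:cover} with $\psi(2)=3$. For edge-disjoint
  paths, Jain~\cite{Jain} showed that the cut relaxation has gap at most 2.
  Each of its constraints is valid for a single player, so
  Theorem~\ref{thm:main} applies with $\varphi(2)=2+\sqrt2$.
\end{proof}

Theorem~\ref{thm:main} characterizes the connection games that have a SE, but
it uses a program of exponential size. Suppose that existence were equivalent
to gap 1 for some relaxation solvable in polynomial time, as it is for set
cover and UFL. Then a feasible network whose cost equals the LP value would
certify existence, and the problem would be in NP. The next result rules this
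out unless NP${}={}$coNP.

\begin{theorem}
  \label{thm:conp}
  It is coNP-hard to decide whether an undirected single source connection
  game has a SE.
\end{theorem}

\begin{proof}
  Take an instance of the NP-complete problem Exact Cover by
  3-Sets~\cite{GJ} with $3q$ elements. Add three new elements and, as new
  sets, the three pairs among them. The \emph{gain} of a family of sets is the
  number of elements it covers minus the number of its sets. The new sets
  contribute at most 1, and $j$ triples contribute at most $\min\{3j,3q\}-j$.
  So the maximum gain is $2q+1$ if an exact cover exists, and at most $2q$
  otherwise.

  Let $n=3q+3$ and $M=n+1$. The graph has the source $o$, a hub $h$, a vertex
  $v_S$ for each set, and a sink $t_e$ for each element. The edge $oh$ costs
  $2q$, each edge $hv_S$ costs 1, and for $e\in S$ there is an edge $v_St_e$
  of cost $M$. Each sink also has a \emph{direct} edge $ot_e$ of cost $M+1$.

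  Suppose there is no exact cover, and let every player pay for her direct
  edge. By Lemma~\ref{lem:linear} it suffices to show that for every option
  $(C,X)$, the set $X$ costs at least $|C|(M+1)$ when the direct edges of
  non-members are free. This is clear if $X$ has more than $|C|$ non-free
  edges at sinks. Otherwise each member has exactly one edge in $X$, and no
  path passes through a sink. If $b>0$ members avoid their direct edges and
  use $j$ set vertices, then $X$ costs at least $|C|(M+1)-b+j+2q$, and
  $b-j\le2q$. So the state is a SE.

  Now suppose there is an exact cover, so that $\opt(K)<n(M+1)<(n+1)M$. Assume
  a SE exists. It buys an optimal tree $T$, and we may take it to be a sharing
  with~\eqref{eq:stable}. By the two inequalities, all sinks are leaves of $T$
  and $oh\in T$. Let $T'$ consist of the edges of $T$ at the three new sinks
  and the three new set vertices. Then $c(T')\ge3M+2$. No player pays for an
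  edge off her own path, so the three new players pay for all of $T'$. Any two
  of them can switch to their common set vertex while keeping their payments
  on $oh$. Hence any two pay at most $2M+1$ for $T'$. Summing over the three
  pairs gives $c(T')\le3M+3/2$, a contradiction.
\end{proof}

\section{Strong Equilibria beyond the Integrality Gap}
\label{sec:beyond}

\subsection{Single Source Connection Games}

For single source games we can improve the factor 3 by an exchange argument.
The payments extend Bird's rule for spanning trees~\cite{Bird}. The random
choice of a child at each branching vertex follows the witness trees of Byrka
et al.~\cite{BGRS}.

\begin{theorem}
  \label{thm:single}
  Every undirected single source connection game has a $(2,1)$-SE.
\end{theorem}

\begin{proof}
  Let $T$ be an inclusion-minimal optimal tree, rooted at $o$. For each sink
  fix one player located there. A vertex is \emph{key} if it is the root, is a
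  sink, or has at least two children. The key vertices split $T$ into paths,
  which we call \emph{segments}. Every key vertex other than the root and the
  sinks independently picks one of the segments directly below it, uniformly
  at random. Starting at the lower end of a segment and following the picks
  downwards, we reach a first sink. Its player \emph{owns} the segment. Let
  $s_k(e)$ be $c(e)$ times the probability that $k$ owns the segment of $e$.
  This defines a sharing of $T$.

  Each segment is unpicked with probability at least $1/2$, independently of
  its owner. Fix an option $(C,X)$. Let $W$ be the set of edges of
  $T\setminus X$ that lie in unpicked segments owned by members of $C$. The
  expectation of $c(W)$ is at least $s_C(T\setminus X)/2$.

  We claim that $(T\cup X)\setminus W$ is feasible. Walk from any sink towards
  the root. If we meet no edge of $W$, we are done. Otherwise consider the
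  first segment on the way that contains such an edge. We reach its lower end
  without using $W$. From there, picked segments lead to the sink of its
  owner, and these segments avoid $W$. The owner is in $C$, so $X$ connects
  her sink to the root, and $X$ also avoids $W$. This proves the claim.

  Optimality of $T$ now gives $c(W)\le c(X\setminus T)$ for every outcome.
  Thus $|s_C|\le s_C(X\cap T)+2c(X\setminus T)$, and Lemma~\ref{lem:linear}
  applies.
\end{proof}

\subsection{General Games}

Finally, we determine the best factor that can be guaranteed from the number
of players alone. The rounding step uses the technique of exponential
clocks~\cite{BNS}.

\begin{theorem}
  \label{thm:general}
  Every game with free disposal has an $(\alpha,1)$-SE with
  $\alpha=(1+o(1))\,n/\ln n$. There are games with a non-empty core in which
  every $\alpha$-SE has $\alpha\ge(1-o(1))\,n/\ln n$.
\end{theorem}

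\begin{proof}
  We show that an $\alpha$-SE buys $F=R^*$ whenever $\alpha>1$ and
  \begin{equation}
    \label{eq:alpha}
    \alpha(1-1/\alpha)^n\ge1+\ln n\enspace.
  \end{equation}
  For $\alpha=n/(\ln n-3\ln\ln n)$ the left side is $(1-o(1))\ln^2n$, so this
  gives the upper bound.

  Suppose no sharing of $F$ satisfies~\eqref{eq:stable}. By the minimax
  theorem there are weights $\lambda_{C,X}\ge0$ such that every sharing
  violates the weighted sum of these inequalities. Put
  \[
    \Lambda_k=\sum_{(C,X):\,k\in C}\lambda_{C,X},\qquad
    u_k(r)=\sum_{(C,X):\,k\in C,\,r\in X}\lambda_{C,X},\qquad
    V=\sum_{(C,X)}\lambda_{C,X}\,c(X\setminus F).
  \]
  The coefficient of $s_k(r)$ in the weighted sum is
  $\Lambda_k-\alpha u_k(r)$. Charging each resource to a player with the
  smallest coefficient, we get
  \[
    \sum_{r\in F}c(r)\min_{k\in K}\bigl(\Lambda_k-\alpha u_k(r)\bigr)\;>\;\alpha V\enspace.
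  \]
  Hence all $\Lambda_k$ are positive, and we scale so that
  $\min_k\Lambda_k=1$. Each minimum in the sum is then at most 1. It is
  positive only on the set $F'$ of those $r\in F$ with
  $u_k(r)<\Lambda_k/\alpha$ for all $k$. So $c(F')>\alpha V$.

  Give each option of positive weight an independent exponential clock of rate
  $\lambda_{C,X}$. Each player selects the earliest option whose coalition
  contains her. The union $Y$ of the selected sets is feasible, so
  $c(F\setminus Y)\le c(Y\setminus F)$. The density of the event that a member
  $k$ selects $(C,X)$ at time $\tau$ is $\lambda_{C,X}e^{-\Lambda_k\tau}$.
  Thus $(C,X)$ is selected by somebody with probability at most
  \[
    \int_0^\infty\lambda_{C,X}\min\{1,ne^{-\tau}\}\,d\tau=(1+\ln n)\lambda_{C,X}\enspace,
  \]
  and the expectation of $c(Y\setminus F)$ is at most $(1+\ln n)V$.

  Now fix $r\in F'$. The set selected by player $k$ avoids $r$ with
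  probability $1-u_k(r)/\Lambda_k>1-1/\alpha$. These $n$ events are all
  increasing in the clocks of options that use $r$, and decreasing in the
  other clocks. Events that are monotone in the same directions in independent
  variables are positively correlated, by Harris' inequality~\cite{Harris}. So
  $r\notin Y$ with probability at least $(1-1/\alpha)^n$. Altogether,
  \[
    (1+\ln n)V\;\ge\;(1-1/\alpha)^n c(F')\;>\;\alpha(1-1/\alpha)^nV\enspace,
  \]
  which contradicts~\eqref{eq:alpha}.

  For the lower bound let $q=\lfloor n/(\ln n+\ln\ln n)\rfloor$ and
  $R=\{1,\dots,q\}^n$ with unit costs. Player $k$ needs one of the $q$ slices
  $\{r\in R: r_k=j\}$. Then $\opt(C)=q^n(1-(1-1/q)^{|C|})$ is concave in
  $|C|$, so the equal split is in the core. Every feasible set $F$ has
  $c(R\setminus F)\le(q-1)^n\le q^n/(n\ln n)$, and hence
  $n\,c(R\setminus F)=o(c(F))$. Let $s$ be a sharing of $F$
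  with~\eqref{eq:stable}. The slices of player $k$ partition $R$, so summing
  over them gives $q|s_k|\le\alpha(|s_k|+c(R\setminus F))$. Summing over $k$
  gives $q\,c(F)\le\alpha(1+o(1))\,c(F)$.
\end{proof}

The lower bound uses only deviations of single players. In the worst case,
therefore, stability against all coalitions can be had with asymptotically the
same factor as stability against individuals.

\section{Conclusions and Open Problems}
\label{sec:conclude}

Our bounds are optimal as functions of the integrality gap, and
asymptotically optimal as functions of the number of players, both for general
games and for set cover games. We have not determined the best constants for
the other classes. For metric UFL games the best factor is at most 2. By
Theorem~\ref{thm:ufl} and the gap instances of Guha and
Khuller~\cite{GK,HMM}, it is at least $\rho_*\approx1.463$. For connection
games we do not know whether the factors 3 and 2 in
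Theorems~\ref{thm:connection} and~\ref{thm:single} can be lowered.

Our results do not cover the fractional and non-binary games
of~\cite{Hoefer}, in which the payments for several units of a resource are
pooled. There the cost of a deviation is not linear in the payments, so
Lemma~\ref{lem:linear} does not apply. A characterization of SE in these games
is still missing.

\appendix
\section{Connection-Restricted Facility Location}

The \emph{star} $(f,A)$ consists of facility $f$ and the connections $(t,f)$
for $t\in A$. We write $c(f,A)$ for its cost. The payments below are modelled
on those for downward closed families in~\cite{Hoefer}. The new difficulty is
that a terminal may have to pay for the connections of others.

\begin{proof}[Proof of Theorem~\ref{thm:crfl}]
  Let $\gamma$ be in the core. Suppose that in some solution an open facility
  $f$ is connected to exactly the terminals in $A\in\mathcal{A}_f$. Then the
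  star $(f,A)$, together with the resources of cost 0, satisfies $A$. Hence
  \begin{equation}
    \label{eq:star}
    \gamma(A)\le c(f,A)\enspace.
  \end{equation}
  Let $O$ be the set of facilities that serve some terminal in $R^*$, and let
  $A_f$ be the set served by $f\in O$. These sets cover $K$, so
  \[
    \opt(K)\;\ge\;\sum_{f\in O}c(f,A_f)\;\ge\;\sum_{f\in O}\gamma(A_f)\;\ge\;\gamma(K)\;=\;\opt(K)\enspace.
  \]
  Equality holds throughout. Thus $\gamma(A_f)=c(f,A_f)$ for all $f\in O$,
  every terminal with $\gamma_t>0$ lies in exactly one $A_f$, and the stars
  contain all resources of positive cost in $R^*$.

  Each $t\in A_f$ first pays $\min\{\gamma_t,c(t,f)\}$ for her own connection.
  The remaining shares of the terminals in $A_f$ are then distributed
  arbitrarily so as to pay exactly for the rest of the star. This gives a
  sharing $s$ of $R^*$ with $|s_t|=\gamma_t$. By construction, a terminal who
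  pays for anything other than her own connection pays for that connection in
  full.

  Consider a deviation of a coalition $C$ after which all members are
  satisfied. Let $f$ be a facility that now serves a member, and let
  $A'\in\mathcal{A}_f$ be the set it serves. Suppose a non-member $t$
  contributes to the star $(f,A')$. Then $f\in O$ and $t\in A_f$. If
  $t\notin A'$, this contribution goes to a resource other than $(t,f)$. But
  then $t$ pays for $(t,f)$ in full, this connection is still bought, and
  $t\in A'$ after all. So non-members contribute at most
  $\gamma(A'\setminus C)$ to the star. By~\eqref{eq:star}, the members pay at
  least $\gamma(A'\cap C)$ for it. Stars of different facilities are disjoint,
  and every member is served. Hence $C$ pays at least $\gamma(C)=|s_C|$ in
  total, and $s$ is a SE.

  For the second claim take two terminals and two facilities with opening
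  costs 1 and 3. All connections cost 1, and each facility admits at most one
  terminal. A single terminal has $\opt(\{t\})=2$, whereas $\opt(K)=6$, so the
  core is empty. Let each terminal pay for a different facility and for her
  connection to it. Neither can use the facility of the other, whose
  connection remains bought, and together they cannot pay less than 6. This
  state is a SE.
\end{proof}

\end{document}
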